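# One Delay Equation: A Short Proof That HyperMTL Model Checking Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ho, Zhou and Jones proved that model checking HyperMTL with one quantifier alternation is undecidable. This holds in both the asynchronous and the synchronous semantics, even under severe restrictions on clocks. We give a shorter proof that keeps all their restrictions. We record a queue computation as two step functions, the last message written and the last message read. Correctness of the queue then becomes the single equation $W(t)=R(t+1)$, and every case of the theorem follows by testing it.

## 1. The theorem and what is new

**Theorem.** *Model checking HyperMTL over finite timed words is undecidable in each of the following cases. In each case the model is deterministic, and the specification is one fixed formula whose only temporal operators are of the form* $\mathbf F_I$ *("eventually").*

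| | Semantics | Prefix | Model | Quantifier-free body |
|---|---|---|---|---|
| (a) | asynchronous | $\exists\forall$ | one clock | untimed |
| (b) | asynchronous | $\exists\forall$ | untimed | recognised by a deterministic one-clock automaton |
| (c) | synchronous | $\exists\forall\forall$ | MIA | untimed |
| (d) | synchronous | $\exists\forall\forall$ | untimed | recognised by a MIA |

A *metric interval automaton* (MIA) is a one-clock timed automaton whose guards are non-singular intervals and which resets its clock whenever it tests it. Negating the specifications gives undecidability for the prefixes $\forall\exists$ and $\forall\exists\exists$.

**Previous proofs.** All four cases are due to Ho, Zhou and Jones [1]; our comparisons refer to the arXiv version. They prove (a)–(c) in Section 4 and sketch (d) in Section 5. Theirs is the simplest proof we know of that establishes these restrictions.

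Without the restrictions, there is a short reduction from universality of timed automata [2], noted in [1] and by Deka et al. [3]. That reduction leaves the encoding of computations to the quoted theorem. So would an appeal to universality of one-clock automata with silent transitions [4, 5]. We use no undecidability result about timed systems.

The proof in [1] encodes a queue computation so that each read occurs one time unit after its write. Universally quantified traces then search for errors: reads that come too early, reads without writes, and writes without reads. In the synchronous semantics a trace cannot point at an instant where an event is *missing*. The errors therefore split further, according to where the missing event should have been.

**What is new.** We compare step functions instead of events. A step function has a value at every instant, so the only possible error is that two values differ. The cases for missing events, for the two directions of matching, and for the two ends of the trace all disappear.

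| | In [1] | Here |
|---|---|---|
| Conditions checking the queue, asynchronous | 3 | 1 |
| Conditions checking the queue, synchronous | 8 | 1 (the same test) |
| Kinds of auxiliary trace, asynchronous / synchronous | 2 / 4 | 1 / 2 |

**Borrowed ideas.** Copying information across one time unit goes back to Alur and Dill [2], and is used for queues in [1, 4, 5]. Using universal traces as probes comes from [1], as does pairing a probe for "$>1$" with one for "$<1$". Our equation is the *pure delay* of circuit theory. Henzinger and Raskin [6] also used intervals in place of instants to avoid equality tests.

## 2. Definitions

We use the setting of [1]. A *trace* is a finite sequence of events with strictly increasing timestamps in $\mathbb R_{\ge0}$. Each event is labelled by a set of propositions. A *model* is a timed automaton [2] with accepting locations. It is *untimed* if it has no clocks.

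A specification is a prefix of trace quantifiers followed by a body, which is evaluated at time $0$. In the *asynchronous* semantics the quantifiers range over all traces accepted by the model. In the *synchronous* semantics, each quantifier after the first ranges over the accepted traces with the same timestamps as the first trace.

Besides Boolean connectives, we need only the following constructs. At time $t$:

- $\top_a$ holds if trace $a$ has an event at $t$.
- $p_a$ holds if $a$ has an event at $t$ whose label contains $p$.
- $\mathbf F_I\psi$ holds if $\psi$ holds at some time $t'>t$, with $t'-t\in I$, at which one of the quantified traces has an event. The interval $I$ is non-singular.

We write $\mathbf F$ for $\mathbf F_{[0,\infty)}$ and $\overline{\mathbf F}\psi$ for $\psi\vee\mathbf F\psi$. A formula is *untimed* if it uses no interval other than $[0,\infty)$. Negation is classical. (Under the convention that a literal $\neg p_a$ requires an event, pass to negation normal form and write $\neg p_a\vee\neg\top_a$ in its place.)

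An automaton *recognises* a body if it reads the quantified traces, merged into one timed word, and accepts exactly when the body holds. The untimed formulas from which our bodies are assembled are ordinary LTL properties of the merged label sequence. They are therefore recognised by deterministic finite automata.

## 3. A queue is a delay equation

Consider words of *writes* $!m$ and *reads* $?m$, where $m$ ranges over a finite set of messages. Such a word is *legal* if the sequence of messages written equals the sequence read, and no prefix has more reads than writes. In other words, it takes a FIFO queue from empty to empty.

We start from the same classical fact as [1]: *it is undecidable whether a finite automaton with one initially empty, unbounded FIFO queue can reach a given state* [7]. Let $K$ consist of the labels of paths to that state, followed by arbitrary reads to empty the queue. It follows that

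> it is undecidable whether a given regular language $K$ contains a legal word.

Give the messages distinct binary names $d_1\dots d_\ell$ of a common length $\ell\ge1$. Replace each write by ${!d_1}\,{!\#}\cdots{!d_\ell}\,{!\#}$, and each read by the corresponding block of reads. This keeps $K$ regular and does not change whether a word is legal. So we may assume that the messages are $0,1,\#$, and that in every word of $K$

$$\text{successive writes differ, and successive reads differ.}\tag{1}$$

A *timing* of a word $o_1\dots o_n\in K$ is a sequence $0\le t_0<t_1<\dots<t_n$. Here $t_0$ is a starting time, and $o_i$ happens at $t_i$. For real $t$, let $W(t)$ be the last message written at or before $t$, and let $R(t)$ be the last message read at or before $t$. The value is $\mathsf{nil}$ if there is no such message.

**Lemma.** *A word of $K$ is legal if and only if it has a timing such that*

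$$W(t)=R(t+1)\qquad\text{for all }t\ge t_0.\tag{D}$$

*Proof.* Assume (D). Since $R(t_0+1)=W(t_0)=\mathsf{nil}$, the equation also holds for $t<t_0$, where both sides are $\mathsf{nil}$. By (1), the writes are exactly the jumps of $W$, and the reads are exactly the jumps of $R$. Hence $!m$ happens at $t$ if and only if $?m$ happens at $t+1$. So the word is legal.

Conversely, given a legal word, put $t_0=0$ and choose the other times in order. Once $t_i$ is chosen, let the *deadline* $d$ be $1$ plus the time of the oldest unread write, or $\infty$ if there is none. If $o_{i+1}$ is a read, put $t_{i+1}=d$, which is finite by legality. If it is a write, choose any $t_{i+1}\in(t_i,d)$.

The deadline always stays strictly ahead of the current time: a read increases it, and a write either leaves it unchanged or sets it to $t_{i+1}+1$. So we obtain a timing in which every written message is read exactly one time unit later. This gives (D). ∎

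The *code* of a word of $K$ with a timing is the trace with events at $t_0,\dots,t_n$, where event $i$ has the label
$$\{w^{W(t_i)},\ r^{R(t_i)}\}.$$
Here $w^m$ and $r^m$ are propositions, for $m\in\{0,1,\#,\mathsf{nil}\}$.

The label sequences of codes form a regular language: run an automaton for $K$ while remembering the last messages written and read. The timestamps are unconstrained. So we can construct a deterministic untimed automaton that accepts exactly the codes. By the Lemma,

> **it is undecidable whether some code satisfies (D).**

It remains to express this question in each of the four settings.

## 4. The test

A *probe* is a trace in which $p$ occurs exactly once, $q$ occurs exactly once and not before $p$, and no other proposition occurs. Events with empty labels are allowed.

Each of our models accepts the codes together with some probes. The parts use disjoint sets of labels. Their deterministic automata can therefore be joined at a fresh initial location without losing determinism, and they can share one clock.

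Define the untimed formulas

$$
\begin{aligned}
\mathrm{Code}&=\overline{\mathbf F}\,w^{\mathsf{nil}}_a,\\
\mathrm{Last}(u,v)&=\overline{\mathbf F}\big(u_a\wedge\overline{\mathbf F}v_b\wedge\neg\mathbf F(\top_a\wedge\overline{\mathbf F}v_b)\big),\\
\mathrm{Agree}&=\bigwedge_{m\in\{0,1,\#,\mathsf{nil}\}}\big(\mathrm{Last}(w^m,p)\to\mathrm{Last}(r^m,q)\big).
\end{aligned}
$$

In our models, $\mathrm{Code}$ says that $a$ is a code. If $v$ occurs exactly once in $b$, then $\mathrm{Last}(u,v)$ says that $u$ labels the last event of $a$ at or before that occurrence. So if $a$ is a code, and $b$ is a probe with $p$ at time $s$ and $q$ at time $s'$, then

$$\mathrm{Agree}\iff s<t_0\ \text{ or }\ W(s)=R(s').\tag{2}$$

If $b$ is a code, then it contains no $p$, and $\mathrm{Agree}$ holds vacuously.

## 5. The asynchronous semantics

**Case (a).** Let the model accept the codes and the probes $(\{p\},t)(\{q\},t+1)$ for $t\ge0$. One clock $x$ suffices: reset it at $p$ and test $x=1$ at $q$. By (2), the specification

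$$\exists a\,\forall b\ (\mathrm{Code}\wedge\mathrm{Agree})$$

says exactly that some code satisfies (D). ∎

**Case (b).** Delete the clock from this model and use

$$\exists a\,\forall b\ \big(\mathrm{Code}\wedge(\mathrm{Unit}\to\mathrm{Agree})\big),$$

where
$$\mathrm{Unit}=\overline{\mathbf F}\big(p_b\wedge\neg\mathbf Fp_b\wedge\mathbf F_{\le1}q_b\wedge\neg\mathbf F_{<1}q_b\big).$$

$\mathrm{Unit}$ says that the first $q_b$ after the last $p_b$ comes exactly one time unit later. It selects the probes of case (a), so the specification again says that some code satisfies (D).

A deterministic automaton evaluates $\mathrm{Unit}$ by restarting its clock at each $p_b$ and recording whether $x=1$ at the next $q_b$. Its product with the finite automata for $\mathrm{Code}$ and $\mathrm{Agree}$ recognises the body. ∎

## 6. The synchronous semantics

Now probes must use the timestamps $t_0,\dots,t_n$ of the code. Put $t_{n+1}=\infty$. Both $W$ and $R$ are constant on each *cell* $C_i=[t_i,t_{i+1})$. So (D) says that $W(t_i)=R(t_j)$ whenever the shifted cell $C_i+1$ meets $C_j$. This can happen only if $i\le j$.

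Two such half-open intervals meet exactly when each begins before the other ends. Therefore (D) is equivalent to the following condition, for all $0\le i\le j\le n$:

$$t_{j+1}-t_i>1\ \text{ and }\ t_j-t_{i+1}<1\quad\Longrightarrow\quad W(t_i)=R(t_j).\tag{3}$$

Consider a probe with $p$ at event $i$ and $q$ at event $j$. Call it *long* if $t_{j+1}-t_i>1$, and *short* if $t_j-t_{i+1}<1$. It may be both. We use one probe for each inequality:

$$\exists a\,\forall b\,\forall c\ \Big(\mathrm{Code}\wedge\big((\mathrm{Same}\wedge\mathrm{Long}\wedge\mathrm{Short})\to\mathrm{Agree}\big)\Big).\tag{4}$$

Here
$$\mathrm{Same}=\overline{\mathbf F}(p_b\wedge p_c)\wedge\overline{\mathbf F}(q_b\wedge q_c)$$
says that $b$ and $c$ are probes marking the same pair $(i,j)$.

In both cases below, the model has a probe $b$ marking $(i,j)$ and satisfying $\mathrm{Long}$ exactly when the first inequality in (3) holds. Likewise, it has such a probe $c$ satisfying $\mathrm{Short}$ exactly when the second holds. By (2) and (3), specification (4) then says that some code satisfies (D).

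**Case (c).** Let the model accept:

- the codes;
- the long probes, with a tag $\mathit{long}$ added to every label;
- the short probes, with a tag $\mathit{short}$ added to every label.

The tags do not affect (2). Put $\mathrm{Long}=\overline{\mathbf F}\,\mathit{long}_b$ and $\mathrm{Short}=\overline{\mathbf F}\,\mathit{short}_c$, so that (4) is untimed.

Each kind of probe needs just one time measurement, and is accepted by a deterministic MIA. We list the two automata, omitting tags. Both start in location $0$.

*Long probes.* Locations $2$ and $3$ accept, and locations $0,1,3$ have $\emptyset$-loops. The other transitions are

$$0\xrightarrow{\{p\},\ x:=0}1\xrightarrow{\{q\}}2\xrightarrow{\emptyset,\ x>1,\ x:=0}3,\qquad 0\xrightarrow{\{p,q\},\ x:=0}2.$$

A run ends in location $2$ when $j=n$, in which case the probe is always long.

*Short probes.* Location $3$ accepts, and locations $0,2,3$ have $\emptyset$-loops. The other transitions are

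$$0\xrightarrow{\{p\}}1\xrightarrow{\emptyset,\ x:=0}2\xrightarrow{\{q\},\ x<1,\ x:=0}3,\qquad 0\xrightarrow{\{p,q\}}3,\qquad 1\xrightarrow{\{q\}}3.$$

The last two cover $j=i$ and $j=i+1$, in which cases the probe is always short. ∎

**Case (d).** Let the model accept the codes and all probes. This needs no clock. Put

$$\mathrm{Long}=\neg\overline{\mathbf F}\big(p_b\wedge\mathbf F_{\le1}\neg\overline{\mathbf F}q_b\big),\qquad
\mathrm{Short}=\neg\overline{\mathbf F}\big(p_c\wedge\mathbf F\,\mathbf F_{\ge1}q_c\big).$$

On a probe marking $(i,j)$, the first formula says that no event $k>j$ has $t_k-t_i\le1$. The second says that no event $k>i$ has $t_j-t_k\ge1$. These are the two inequalities in (3).

The body of (4) is equivalent to
$$\mathrm{Code}\wedge(\neg\mathrm{Same}\vee\mathrm{Agree}\vee\neg\mathrm{Long}\vee\neg\mathrm{Short}).$$
An automaton checks $\mathrm{Code}$ in its finite control and guesses a true disjunct. The first two disjuncts are untimed. Each of the last two asserts that two events exist which satisfy a regular condition and lie at distance $\le1$, respectively $\ge1$. The automaton guesses these events, resets its clock at the first, and tests and resets it at the second. It is a MIA. ∎

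This proves the Theorem. The language $K$ affects only the models, so the four specifications are fixed.
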